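\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfn}{\mathbf n}
\newcommand{\bfp}{\mathbf p}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Her}{\operatorname{Her}}
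\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ahol}{\operatorname{ahol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{subsection}

\begin{document}

\title[Poincar\'e series on unitary groups]{Poincar\'e series on unitary groups and critical values of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harris and Guerberoff on critical values of standard $L$-functions of unitary groups over CM fields. The $L$-values are the eigenvalues of an explicit Poincar\'e series, built from a monomial in minors. We show that this series is arithmetic, and invert it. The argument covers all the weights and signatures of the original theorem. It needs no holomorphic differential operators, no higher coherent cohomology and no multiplicity one hypothesis. The archimedean and ramified zeta integrals are replaced by a squared norm and a volume.
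\end{abstract}

\maketitle

\section{Introduction}

Harris \cite{Har97}, for imaginary quadratic fields, and Guerberoff \cite{Gue16}, for all CM fields, expressed critical values of standard $L$-functions of unitary groups through Petersson norms and CM periods. This paper gives a simpler proof of their formula.

Consider a CM extension $L/K$, put $e=[K:\Q]$, and write $L'\subset\C$ for the Galois closure of $L$. Let $G$ be the group of unitary similitudes, with rational multiplier $\nu$, of a hermitian space of dimension $n$ which is not totally definite. Its signatures at the elements of a CM type $\Phi$ are denoted by $(r_\tau,s_\tau)$. Take an essentially tempered cuspidal representation $\pi$ of $G$, cohomological of weight $\mu=((a_{\tau,1},\dots,a_{\tau,n})_{\tau\in\Phi};a_0)$, and an algebraic Hecke character $\psi$ of $L$ with infinity type $(m_\tau)$. As in \cite{Gue16}, suppose for the moment that the representation of highest weight $\mu$ descends to $\Q$ and that $\pi^\vee\cong\pi\otimes\|\nu\|^{2a_0}$.

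\begin{thm1}
Assume that $\pi$ contributes to antiholomorphic cohomology, and let $m$ be an integer with
\[ n<m\le\min\{a_{\tau,r_\tau}+s_\tau+m_\tau-m_{\overline\tau},\ a_{\tau,s_\tau}+r_\tau+m_{\overline\tau}-m_\tau\}_{\tau\in\Phi}. \]
Then, for every sufficiently large finite set $S$ of places of $\Q$,
\[ L^S\Big(m-\frac{n-1}2,\pi\otimes\psi,\St\Big)\sim(2\pi i)^{e(mn-n(n-1)/2)-2a_0}D_K^{\lfloor\frac{n+1}2\rfloor/2}P(\psi)Q^{\hol}(\pi). \]
\end{thm1}

Here $P(\psi)$ is a product of two CM periods, $Q^{\hol}(\pi)$ is the Petersson norm of an arithmetic holomorphic form, and $\sim$ is equality up to a unit of $E(\pi)\otimes E(\psi)\otimes L'$. The periods and the coefficient fields are defined in Subsection~\ref{ssec:periods}. This is the main theorem of \cite{Gue16} (Theorems 1 and 4.5.1 there), except that we omit its multiplicity one hypothesis. In Theorem~\ref{main} we also drop the two provisional assumptions on $\mu$ and $\pi^\vee$.

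We deduce Theorem 1 from a statement in which no period occurs. Fix $m>n$ and a weight $\lambda=((\lambda_{\tau,1},\dots,\lambda_{\tau,n})_{\tau\in\Phi};\lambda_0)$ such that
\begin{equation}\label{ineq}\tag{$*$}
-m\ge\lambda_{\tau,1}\ge\dots\ge\lambda_{\tau,r_\tau},\qquad\lambda_{\tau,r_\tau+1}\ge\dots\ge\lambda_{\tau,n}\ge m\qquad(\tau\in\Phi).
\end{equation}
Let $\cH$ be the space of square-integrable holomorphic forms of weight $\lambda$ and sufficiently divisible level, and let $S$ consist of $\infty$ and the primes dividing the level. Integration gives a perfect pairing $(\cdot,\cdot)$ of $\cH$ with a space $\cH'$ of holomorphic forms on the complex conjugate Shimura variety. For a Hecke eigenform $f\in\cH$, put
\[ L(f)=L^S\Big(m-\frac{n-1}2,f,\St\Big),\qquad\text{and let}\qquad\Theta=(2\pi i)^{e(mn-n(n-1)/2)}. \]

\begin{thm2}
The spaces $\cH$ and $\cH'$ are stable under $\Aut(\C/L')$. If $f\in\cH$ is an eigenform, then $L(f)\ne0$, and for all $f'\in\cH'$ and $\sigma\in\Aut(\C/L')$,
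\[ \sigma\left(\frac{\Theta\cdot(f,f')}{L(f)}\right)=\frac{\Theta\cdot(f^\sigma,f'^\sigma)}{L(f^\sigma)}. \]
\end{thm2}

The proof studies one Poincar\'e series $\cK(g,g')=\sum_{\gamma\in G(\Q)}\kappa(g'^{-1}\gamma g)$. At infinity, $\kappa$ is the character $\lambda^{-1}$ of the diagonal factor in the Gauss decomposition. There are three steps.
\begin{enumerate}[(1)]
\item Up to an explicit constant, $\cK=\sum_kL(f_k)\,f_k\otimes f_k'$ for dual bases of eigenforms (Proposition~\ref{spectral}).
\item On pairs with equal multipliers, $\cK$ is term by term a Siegel Eisenstein series on $U(n,n)$, whose archimedean section is the scalar holomorphic one times a polynomial (Proposition~\ref{pullback}). Condition \eqref{ineq} says precisely that this factor is a polynomial.
\item After normalization, such an Eisenstein series is arithmetic for \emph{every} polynomial with rational coefficients. For the polynomial $1$ this is read off the Fourier expansion, and Cauchy's identity gives the others (Propositions~\ref{scalar} and~\ref{allR}).
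\end{enumerate}
The inverse of a rational nondegenerate tensor is a rational bilinear form, and this is Theorem 2.

\subsection{Background and earlier work}
The proofs in \cite{Har97} and \cite{Gue16}, and the refinement in \cite{GL16}, pair an Eisenstein series with two coherent cohomology classes of top degree. In the form given in \cite{Gue16}, the argument rests on:
\begin{itemize}
\item the holomorphic differential operators of \cite{Har86};
\item Garrett's theorem \cite{Gar08} that the resulting archimedean zeta integral is rational and nonzero (Eischen and Liu \cite{EL20} later evaluated such integrals using the Weil representation);
\item the rationality and nonvanishing of ramified zeta integrals;
\item the rationality theorem for Eisenstein series of \cite{Har84}, together with the Klingen--Siegel theorem;
\item Serre duality on toroidal compactifications, and multiplicity one.
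\end{itemize}
We use none of these; Serre duality is mentioned only to compare normalizations of periods. Apart from textbook facts, we quote three results, which also underlie the earlier proofs: the theory of canonical models, needed already to define the periods; the $q$-expansion principle; and the unramified local identity \eqref{unram}.

Our proof is still a form of the doubling method \cite{Gar84,Boc85,GPSR87}, and its ingredients have precedents. The closest is Shimura's treatment of scalar weights \cite{Shi97,Shi00}, which has sections supported in the big cell, a reproducing formula, and rationality through Fourier expansions. Expanding a pullback in eigenforms to obtain algebraicity goes back to Garrett and B\"ocherer. The Harish-Chandra decomposition and rational structures on Verma modules are used in \cite{Gar08}. The link between archimedean sections and matrix coefficients is exploited in \cite{Har08} and \cite{EL20}. Monomials in minors like ours occur in \cite{Shi00,EHLS20,EL20} as symbols of differential operators. The description of the Lie algebra action in Lemma~\ref{lie} is that of Graham, van Hoften and Howe \cite{GvHH26}.

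The simplification comes from reversing the usual order. The earlier proofs for general weights construct a differential operator and then analyze the integral that it produces. We prescribe the kernel, so that its holomorphy is evident and its integral is a squared norm. The differential operator then only has to exist, and we never compute it.

\subsection{Organization of the paper}
Section~\ref{sec:forms} recalls the rational structure on automorphic forms and defines the periods. Section~\ref{sec:poincare} introduces the Poincar\'e series and carries out step (1). Section~\ref{sec:values} contains steps (2) and (3) and the proofs of the theorems.

\subsection*{Notation and conventions}
We put $\Gamma=\Aut(\C/L')$. Complex conjugation is $c$, and $Y^*$ is the conjugate transpose of a matrix $Y$. The id\`elic norms of $\Q$ and $L$ are $\|\cdot\|$ and $\|\cdot\|_L$, and $\varepsilon$ is the quadratic character of $L/K$. The standard character of $K\backslash\A_K$ is $\bfe$; at a real place it is $t\mapsto\exp(2\pi it)$. The square roots of the discriminants $D_K$ and $D_L$ are determinants of matrices over $L'$, so
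\[ D_K^{1/2}\in L',\qquad i^e|D_L|^{1/2}\in L'. \]
The infinity type of $\psi$ is normalized by $\psi_\infty(z)=\prod_{\tau:L\to\C}\tau(z)^{-m_\tau}$.

For each similitude group, $G(\R)$, $G(\Q)$ and $G(\A)$ denote the subgroups where the multiplier is positive at infinity. By real approximation, this does not change $G(\Q)\backslash G(\A)$. If $r_\tau$ or $s_\tau$ is zero, the conditions and factors that refer to the empty block are omitted.

\section{Arithmetic forms on unitary groups and periods}\label{sec:forms}

\subsection{The groups}
Write the hermitian space as $V=L^n$, with a diagonal Gram matrix $h\in\GL_n(K)$. Let $U=\ker\nu$, and let $T\subset G$ be the diagonal torus. For $\tau\in\Phi$, order the basis of $V_\tau=V\otimes_{L,\tau}\C$ with the $r_\tau$ positive vectors first, and write accordingly $V_\tau=V_\tau^+\oplus V_\tau^-$. The map $g\mapsto((g_\tau),\nu(g))$ identifies $G_{L'}$ with $\prod_\Phi\GL_n\times\GL_1$. A weight $\lambda$ is the character $\nu^{\lambda_0}\prod t_{\tau,k}^{\lambda_{\tau,k}}$ of $T$. On the central subgroup $\R_{>0}\subset G(\R)$ it is $t\mapsto t^{\xi(\lambda)}$, where $\xi(\lambda)=2\lambda_0+\sum\lambda_{\tau,k}$.

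The Shimura datum has the base point $x(z)=(\diag(z1_{r_\tau},\overline z1_{s_\tau}))_\tau$. The associated parabolic subgroup $P_x$ is the stabilizer of the spaces $V_\tau^-$. Let $X=G(\R)x$, an open subset of the compact dual $G(\C)/P_x(\C)$, and let $\Omega=G(\R)P_x(\C)$ be its inverse image in $G(\C)$.

A function $f$ on $G(\R)$ is \emph{holomorphic of weight $\lambda$} if it extends holomorphically to $\Omega$, with
\[ f(gtg_-)=\lambda(t)^{-1}f(g) \]
for $t\in T(\C)$ and $g_-$ lower triangular unipotent. On $G(\A)$ we impose this in the archimedean variable. By Borel--Weil, the automorphic forms with this property are the sections of the automorphic vector bundle $\mathcal E_\lambda$, evaluated on an $L'$-rational lowest weight vector of the dual of the representation defining $\mathcal E_\lambda$.

We have $G(\R)=U(\R)\times\R_{>0}$. Haar measures on groups of finite ad\`eles give rational volume to compact open subgroups. On $U(r,s)$ we combine the probability measure on $U(r)\times U(s)$ with the measure $(2\pi)^{-rs}\det(1-z^*z)^{-n}dz$ on $\{z\in M_{r\times s}(\C):z^*z<1\}$, where $dz$ is Lebesgue measure. Up to a rational factor, $(2\pi)^{-rs}dz$ is the product of the forms $(2\pi i)^{-1}dz_{kl}\wedge d\overline z_{kl}$. So this is the normalization, used in \cite{Har97,Gue16}, for which integration computes Serre duality. We put $[G]=G(\Q)\R_{>0}\backslash G(\A)$ and $(f,f')=\int_{[G]}ff'\,dg$. Dividing by the whole center would change our periods by a rational factor.

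\subsection{Arithmetic forms}\label{ssec:arith}
What follows applies to $(G,x)$, to $(G,\overline x)$ with $\overline x(z)=x(\overline z)$, to their product, and to the data of Subsection~\ref{ssec:double}. All their reflex fields lie in $L'$.

We use the theory of canonical models in the following form (\cite{Har85}, \cite[Chapter III]{Mil90}). For a small level $\cU$, the standard principal bundle
\[ G(\Q)\backslash\big(X\times G(\C)\times G(\A_f)/\cU\big) \]
is an algebraic $G$-torsor over the Shimura variety, with a canonical model over $L'$. Its flat connection, the map $[y,g,g_f]\mapsto g^{-1}y$ to the compact dual, the action of $G(\A_f)$ on the tower, and the maps induced by morphisms of Shimura data are all defined over $L'$.

The fibre over the point $x$ of the compact dual is therefore a variety over $L'$, with complex points $G(\Q)\backslash(\Omega\times G(\A_f)/\cU)$. Let $\cN(G,x)$ be the ring of regular functions, with complex coefficients, on these fibres as $\cU$ varies. Since $G(\R)$ is a real form of $G(\C)$ and $\Omega$ is connected, restriction embeds $\cN(G,x)$ in the functions on $G(\Q)\backslash G(\A)$. The group $\Gamma$ acts on $\cN(G,x)$ by semilinear ring automorphisms $f\mapsto f^\sigma$, and we call the fixed elements \emph{arithmetic}. Holomorphic automorphic forms belong to $\cN(G,x)$, and on them this is the action given by the canonical model of $\mathcal E_\lambda$.

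\begin{lemma}\label{lie}
The ring $\cN(G,x)$ is stable under right differentiation by $\Lie G_\C$. The action of $\Gamma$ commutes with $\Lie G_{L'}$, with $G(\A_f)$, and with pullback by morphisms of Shimura data preserving the base points.
\end{lemma}

\begin{proof}
Only the assertions on the Lie algebra need an argument. The connection form restricts on the fibre to the Maurer--Cartan form $g^{-1}dg$ of $\Omega$. Thus it trivializes the tangent bundle of the fibre, algebraically and over $L'$. The inverse trivialization takes an element of $\Lie G_{L'}$ to its left-invariant vector field, which is therefore algebraic and defined over $L'$.
\end{proof}

In modular terms, the fibre parametrizes polarized abelian varieties with a frame of de Rham homology adapted to the Hodge filtration. The multiplier corresponds to the target $\Q(1)$ of the polarization, so
\begin{equation}\label{tate}
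2\pi i\|\nu\|\ \text{ is an arithmetic unit.}
\end{equation}
Conjugating an abelian variety and its frame exchanges $x$ and $\overline x$. Hence $f\mapsto\overline f$ maps $\cN(G,x)$ onto $\cN(G,\overline x)$ and preserves arithmetic elements (\cite[Chapter III]{Mil90}, \cite{BG16}). In other words,
\begin{equation}\label{conj}
(\overline f)^\sigma=\overline{f^{c\sigma c}}\qquad(\sigma\in\Gamma).
\end{equation}

\subsection{Periods}\label{ssec:periods}
Let $E(\psi)$ be the field generated over $L'$ by the values of $\psi$ on the finite id\`eles. The CM periods (\cite[Appendix]{HK91}, \cite[\S1]{Har93}) are by definition the constants that turn Hecke characters into rational sections on Shimura varieties of dimension zero. After pullback by the determinant, this says that the units
\[ s_\psi=\frac{\psi\circ\det}{p(\psi;\det\circ x)}\in\cN(G,x),\qquad s'_\psi=\frac{\psi^{-1}\circ\det}{p(\psi^{-1};\det\circ\overline x)}\in\cN(G,\overline x) \]
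satisfy
\begin{equation}\label{cm}
(s_\psi)^\sigma=s_{\psi^\sigma},\qquad(s'_\psi)^\sigma=s'_{\psi^\sigma}\qquad(\sigma\in\Gamma).
\end{equation}
We put $P(\psi)=p(\psi;\det\circ x)p(\psi^{-1};\det\circ\overline x)=(s_\psi s'_\psi)^{-1}$.

Let $\pi$ be cuspidal, essentially tempered and cohomological of any weight $\mu$, and put $\xi=\xi(\mu)$. To say that $\pi$ contributes to antiholomorphic cohomology is to say that $\pi^\vee=\overline\pi\otimes\|\nu\|^\xi$ contains nonzero holomorphic forms of weight
\begin{equation}\label{weight}
\big((-a_{\tau,r_\tau}-s_\tau,\dots,-a_{\tau,1}-s_\tau,\ -a_{\tau,n}+r_\tau,\dots,-a_{\tau,r_\tau+1}+r_\tau)_{\tau\in\Phi};-a_0\big).
\end{equation}
The representation $\pi_f$ is defined over a CM field $E(\pi)\supset L'$ \cite[Theorem 4.4.1]{BHR94}, and hence so is the $\pi_f^\vee$-isotypic space of holomorphic cusp forms of this weight. Choose a nonzero element $f_\pi$ of that space which is rational over $E(\pi)$, and put
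\[ Q^{\hol}(\pi^\sigma)=\int_{[G]}|f_\pi^\sigma(g)|^2\,\|\nu(g)\|^{-\xi}\,dg\qquad(\sigma\in\Gamma). \]
Theorem~\ref{main} holds for every choice of $f_\pi$. In particular, it shows that $Q^{\hol}(\pi)$ is well defined modulo $E(\pi)E(\psi)$.

\begin{rem}\label{normalization}
The period enters the formula of \cite{Gue16} as $Q^{\ahol}(\pi)^{-1}$, the inverse of the Petersson norm of an arithmetic antiholomorphic vector of $\pi$; see also the introduction of \cite{GL16}. This agrees with our definition. Indeed, under the multiplicity one hypothesis made there, Serre duality shows that $\overline{f_\pi}\|\nu\|^{-\xi}/Q^{\hol}(\pi)$ is such a vector, and its norm is $Q^{\hol}(\pi)^{-1}$.

When $\pi^\vee\cong\pi\otimes\|\nu\|^\xi$, one may also consider the arithmetic holomorphic vector $(2\pi i\|\nu\|)^{-\xi}f_\pi$ of $\pi$ itself. Its norm is $(2\pi)^{-2\xi}Q^{\hol}(\pi)$. The two norms coincide for $a_0=0$. For $a_0\ne0$ they must be distinguished: with the second one, the term $-2a_0$ in Theorem 1 becomes $+2a_0$.
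\end{rem}

\section{A Poincar\'e series}\label{sec:poincare}

From now on we fix $m>n$ and a weight $\lambda$ satisfying \eqref{ineq}.

\subsection{The archimedean kernel}
At a given $\tau\in\Phi$, which we drop from the indices, write $g\in\Omega$ in blocks of sizes $r$ and $s$ as $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then $D$ is invertible, and we put $A'=A-BD^{-1}C$, so that $\det g=\det A'\det D$. Let $\Delta_j$ and $\Delta'_j$ denote the upper left and lower right minors of size $j$. For square matrices $Y$ and $Y'$ of sizes $r$ and $s$, put
\[ R_\tau(Y,Y')=\det(Y)^{-\lambda_1-m}\det(Y')^{\lambda_n-m}\prod_{j=1}^{r-1}\Delta'_j(Y)^{\lambda_{r-j}-\lambda_{r-j+1}}\prod_{j=1}^{s-1}\Delta_j(Y')^{\lambda_{r+j}-\lambda_{r+j+1}}. \]
By \eqref{ineq}, this is a polynomial with integer coefficients. Define
\begin{equation}\label{kappa}
\kappa_\infty(g)=\nu(g)^{-\lambda_0}\prod_{\tau\in\Phi}\det(A'_\tau)^m\det(D_\tau)^{-m}R_\tau(A'_\tau,D_\tau^{-1}).
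\end{equation}
Suppose that $g=g_+tg_-$, with $t$ diagonal and $g_+$, $g_-$ upper and lower triangular unipotent. Then $\Delta'_j(A')=t_{r-j+1}\cdots t_r$ and $\Delta_j(D^{-1})=(t_{r+1}\cdots t_{r+j})^{-1}$, so
\begin{equation}\label{gauss}
\kappa_\infty(g_+tg_-)=\lambda(t)^{-1}.
\end{equation}
In particular, $\kappa_\infty$ is holomorphic of weight $\lambda$. The next lemma is the classical reproducing formula for the holomorphic discrete series. We include a proof to keep track of the constant.

\begin{lemma}\label{arch}
On $U(\R)$, the function $\kappa_\infty$ is integrable and satisfies $\kappa_\infty(y^{-1})=\overline{\kappa_\infty(y)}$. The number $c_\infty=\int_{U(\R)}|\kappa_\infty|^2dy$ is positive and rational. If $F$ is holomorphic of weight $\lambda$ on $G(\R)$, then
\[ \int_{U(\R)}\kappa_\infty(y^{-1})F(y)\,dy=c_\infty F(1) \]
whenever the integral converges absolutely.
\end{lemma}

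\begin{proof}
For the first two assertions we work at one place $\tau$. Conjugation by a diagonal matrix preserves $\kappa_\infty$, so we may assume that the form is $I=\diag(1_r,-1_s)$. The symmetry follows from \eqref{gauss} and $y^{-1}=Iy^*I$.

Let $\rho$ be the representation of $\GL_r\times\GL_s$ with highest weight $\lambda_\tau$, and $v$ a highest weight vector of norm $1$. By \eqref{gauss}, $\kappa_\infty(y)=\langle\rho(A',D)^{-1}v,v\rangle$. Take the Cartan decomposition $y=k_1ak_2$, with $k_1,k_2\in U(r)\times U(s)$. Both $A'(a)$ and $D(a)^{-1}$ have the form $\diag(\sqrt{x_1},\dots,\sqrt{x_l},1,\dots,1)$, where $l=\min(r,s)$ and $0<x_j\le1$. By \eqref{ineq}, the squares of the eigenvalues of the positive operator $\rho(A'(a),D(a))^{-1}$ are monomials in the $x_j$ divisible by $\prod x_j^{2m}$. Hence $|\kappa_\infty(y)|\le\prod x_j^m$. By Schur orthogonality, the mean of $|\kappa_\infty(y)|^2$ over $k_1$ and $k_2$ is the sum of these monomials divided by $(\dim\rho)^2$.

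The $1-x_j$ are the squared singular values of $z=BD^{-1}$. So the radial part of the Haar measure is
\[ c_0\prod_jx_j^{-n}(1-x_j)^{|r-s|}\prod_{j<k}(x_j-x_k)^2\,dx\qquad\text{on }[0,1]^l. \]
The constant $c_0$ is rational, as one sees by computing $\int\exp(-\tr z^*z)\,dz$ over $M_{r\times s}(\C)$ in terms of singular values. As $m\ge n$, it follows that $\kappa_\infty$ is integrable and that $c_\infty$ is the integral over a unit cube of a polynomial with rational coefficients.

For the last assertion, put $F^\natural(g)=\int\lambda(t)F(tg)\,dt$, the mean over the compact torus $T(\R)\cap U(\R)$. Replacing $F$ by $F^\natural$ changes neither side. The restriction of $F^\natural$ to upper triangular unipotent matrices near $1$ is invariant under conjugation by this torus. No nonempty sum of positive roots vanishes, so its Taylor series is constant. By \eqref{gauss}, $F^\natural=F(1)\kappa_\infty$, and the formula follows.
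\end{proof}

\subsection{The finite places}
Fix $\alpha\in L$ with $\overline\alpha=-\alpha$ and $\operatorname{Im}\tau(\alpha)>0$ for all $\tau\in\Phi$. Let $N$ be an even positive integer such that, at the primes not dividing $N$, the field $L$ is unramified and $\alpha$ and the diagonal entries of $h$ are units. Let $S$ consist of $\infty$ and the primes dividing $N$. Put $\cL=\cO_L^n$, and let $\cU=\prod\cU_p\subset G(\A_f)$ be the principal congruence subgroup of level $2N$ of this lattice.

For $p\mid N$, let $\kappa_p$ be the characteristic function of $\cU_p$. For $p\nmid N$, put
\[ \kappa_p(g)=[\cL_p+g\cL_p:\cL_p]^{-m}\ \text{ if }\nu(g)\in\Z_p^\times,\qquad\kappa_p(g)=0\ \text{ otherwise}. \]
In the second case $\cU_p$ contains scalars of any unit multiplier. So in both cases $\kappa_p$ is supported on $U(\Q_p)\cU_p$. It is bi-invariant under $\cU_p$, and $\kappa_p(g^{-1})=\kappa_p(g)$ because elements of the support preserve volumes.

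We recall the unramified identity (\cite[Part A]{GPSR87}, \cite[\S3]{Li92}; see also \cite{Shi97}). Let $v\nmid N$ be a place of $K$, with residue field of order $q_v$, and give volume $1$ to the stabilizer of $\cL_v$ in the local unitary group $U_v$. If $\omega$ is the zonal spherical function of an unramified representation $\varrho$ of $U_v$, then
\begin{equation}\label{unram}
\int_{U_v}[\cL_v+y\cL_v:\cL_v]^{-s}\,\omega(y)\,dy=\frac{L_v(s-\frac{n-1}2,\varrho,\St)}{\prod_{j=0}^{n-1}L_v(2s-j,\varepsilon^j)}
\end{equation}
as power series in $q_v^{-s}$. The left side shows that $\varrho$ and $\varrho^\vee$ have the same $L$-factor. We write $d_v$ for the denominator at $s=m$, and $d^S=\prod_{v\nmid N}d_v$.

For the trivial representation, the numerator is $\prod_{j=0}^{n-1}\zeta_{L,v}(s-j)$. Since $m>n$, the series converge at $s=m$, and so does their product. Thus $\prod_p\kappa_p$ is integrable on $G(\A_f)$. For unitary $\varrho$ we have $|\omega|\le1$, so the Euler products $L(f)$ below converge absolutely and are nonzero.

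\subsection{The spectral expansion}
Put $w=\xi(\lambda)$. Let $L^2$ be the Hilbert space of functions on $G(\Q)\backslash G(\A)$ which transform under $\R_{>0}$ by $t^{-w}$, with squared norm $\int_{[G]}|\phi|^2\|\nu\|^w$. Let $\cH\subset L^2$ consist of the $\cU$-invariant functions that are holomorphic of weight $\lambda$. This is a finite-dimensional space of automorphic forms. The spherical Hecke algebras of the $U_v$, for $v\nmid N$, act on it by commuting normal operators. So it has an orthonormal basis of eigenforms $f_k$. The functions $f'_k=\overline{f_k}\|\nu\|^w$ span a subspace $\cH'\subset\cN(G,\overline x)$, and $(f_k,f'_l)=\delta_{kl}$.

Put $\kappa=\kappa_\infty\prod_p\kappa_p$ and
\[ \cK(g,g')=\sum_{\gamma\in G(\Q)}\kappa(g'^{-1}\gamma g)\qquad(g,g'\in G(\A)). \]
Since $\kappa$ is integrable on $U(\R)\times G(\A_f)$, the series converges locally in $L^1$. Its terms are holomorphic in $g$ and antiholomorphic in $g'$, so it converges locally uniformly.

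\begin{prop}\label{spectral}
With $c_1=c_\infty\vol(\cU)\in\Q^\times$, we have
\[ d^S\,\cK(g,g')=c_1\sum_kL(f_k)\,f_k(g)f'_k(g'). \]
\end{prop}

\begin{proof}
The operator with kernel $\cK$ unfolds to
\[ \mathcal T\phi(g)=\int_{[G]}\cK(g,g')\phi(g')\,dg'=\int_{U(\R)\times G(\A_f)}\kappa(y^{-1})\phi(gy)\,dy. \]
On the last domain $\kappa$ is integrable, is supported where $\|\nu\|=1$, and satisfies $\kappa(y^{-1})=\overline{\kappa(y)}$. So $\mathcal T$ is bounded and self-adjoint on $L^2$. If $\phi$ is continuous and has compact support in $[G]$, then $\mathcal T\phi$ is holomorphic of weight $\lambda$ and $\cU$-invariant. By density, $\mathcal T$ maps $L^2$ into $\cH$, and therefore vanishes on $\cH^\perp$.

For $\phi=f_k$, the integral converges absolutely for almost all $g$, and we compute it place by place. Infinity contributes $c_\infty$ by Lemma~\ref{arch}. The finite places contribute $\vol(\cU)L(f_k)/d^S$ by \eqref{unram}. So the two sides of the proposition are continuous kernels of the same operator.
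\end{proof}

\section{Critical values of $L$-functions}\label{sec:values}

\subsection{The double hermitian space}\label{ssec:double}
Let $G^{(2)}$ be the similitude group of $W=V\oplus V$ with the form $h\oplus(-h)$. The group $G^\sharp=\{(g,g')\in G\times G:\nu(g)=\nu(g')\}$ has an obvious embedding $\iota$ in $G^{(2)}$. We use the base points $(x,\overline x)$ and $x^{(2)}=\iota\circ(x,\overline x)$.

Put $\partial(v,v')=v-v'$ and $\partial'(v,v')=v+v'$. The kernels of these maps are Lagrangian. Let $P\subset G^{(2)}$ be the stabilizer of $\ker\partial$, and $M\subset P$ the stabilizer of both kernels. The map $g\mapsto\ker(\partial g)$ identifies $P\backslash G^{(2)}$ with the variety of Lagrangians, on which we have two charts.
\begin{enumerate}[(i)]
\item The Lagrangians transverse to $0\oplus V$ are the graphs of the elements $y\in U$. They correspond to the cosets $P\iota(y,1)$. This chart is stable under $G^\sharp$.
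\item The Lagrangians transverse to $\ker\partial'$ correspond to the cosets $P\bfn(Y)$, $Y\in\Lie U$, where $\bfn(Y)$ is defined by $\partial\bfn(Y)=\partial+Y\partial'$ and $\partial'\bfn(Y)=\partial'$. This chart is stable under $M$.
\end{enumerate}
A rational Lagrangian lies in a chart as soon as it does so over some $\Q_p$. The change of charts is the Cayley transform:
\begin{equation}\label{cayley}
\partial\bfn(Y)=(1-Y)\,\partial\iota(y,1)\qquad\text{for }y=(1-Y)^{-1}(1+Y).
\end{equation}

\subsection{Eisenstein series}
For $\bfp\in P$, define $\bfp_\partial\in\GL(V)$ by $\partial\bfp=\bfp_\partial\partial$, and put
\[ \delta(\bfp)=\|\det\bfp_\partial\|_L^{-m}\,\|\nu(\bfp)\|^{emn}. \]
Note that $\delta(\iota(g,g))=1$. A \emph{section} is a smooth function $\varphi$ on $G^{(2)}(\A)$ with $\varphi(\bfp g)=\delta(\bfp)\varphi(g)$. Since $m>n$, its Eisenstein series $\sum_{P(\Q)\backslash G^{(2)}(\Q)}\varphi(\gamma g)$ converges absolutely and can be differentiated term by term.

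For $p\nmid N$ we take the spherical section
\[ \varphi_p(g)=|\nu(g)|_p^{emn}\vol\big(\partial g(\cL_p\oplus\cL_p)\big)^{-m},\qquad\text{where }\vol(\cL_p)=1. \]
For $p\mid N$ we put $\varphi_p(\bfp\,\bfn(Y))=\delta(\bfp)$ if $Y\cL_p\subset N\cL_p$, and $\varphi_p=0$ elsewhere. Let $\varphi_f=\prod_p\varphi_p$.

At $\tau\in\Phi$, define $\theta_\pm:V_\tau\to W_\tau$ by $\theta_\pm(v^++v^-)=(v^\pm,-v^\mp)$. Then $\partial\theta_\pm=1$. The images $W_\tau^+$ and $W_\tau^-$ are positive and negative definite, and $P_{x^{(2)}}$ is the stabilizer of the $W_\tau^-$. For $g$ in the domain $\Omega$ of $G^{(2)}$, the space $gW_\tau^-$ is definite, so it meets no Lagrangian. We may therefore define
\[ J_\tau(g)=\partial g\theta_-\in\GL(V_\tau),\qquad u_\tau(g)=J_\tau(g)^{-1}\partial g\theta_+\in\End(V_\tau), \]
\[ \varphi_\infty(g)=\prod_{\tau\in\Phi}\det(g_\tau)^m\det J_\tau(g)^{-2m}. \]
For $\bfp\in P(\R)$ we have $\det\bfp_\tau=\nu^n\det\bfp_{\partial,\tau}/\overline{\det\bfp_{\partial,\tau}}$, so $\varphi_\infty$ transforms by $\delta$ on the left. On the right it transforms by a character of $P_{x^{(2)}}$; it is the usual holomorphic section of scalar weight $2m$. The map $u=(u_\tau)$ is left invariant under $P$. Hence every polynomial $R$ on $\prod_\tau\End(V_\tau)$ gives a section $R(u)\varphi_\infty\varphi_f$. We denote its Eisenstein series by $E_R$.

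Let $R_\lambda(u)$ be the product over $\tau$ of the values of $R_\tau$ on the two diagonal blocks of $u_\tau$.

\begin{prop}\label{pullback}
For $(g,g')\in G^\sharp(\A)$, we have $E_{R_\lambda}(\iota(g,g'))=\cK(g,g')$.
\end{prop}

\begin{proof}
Let $\varphi$ be the section attached to $R_\lambda$. We first check that $\varphi(\iota(y,1))=\kappa(y)$ for $y\in U(\A)$. At $\tau$, for $y=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$, the definitions give
\[ J(\iota(y,1))=\begin{pmatrix}1&B\\0&D\end{pmatrix},\qquad u(\iota(y,1))=\begin{pmatrix}1&B\\0&D\end{pmatrix}^{-1}\begin{pmatrix}A&0\\C&1\end{pmatrix}=\begin{pmatrix}A'&*\\ *&D^{-1}\end{pmatrix}. \]
As $\det y=\det A'\det D$, we recover \eqref{kappa}. At $p\nmid N$ we have $\partial\iota(y,1)(\cL_p\oplus\cL_p)=y\cL_p+\cL_p$, as required. At $p\mid N$, the Cayley transform maps the $Y\in\Lie U$ with $Y\cL_p\subset N\cL_p$ bijectively onto $U(\Q_p)\cap\cU_p$, and $1-Y$ is an automorphism of $\cL_p$ for these $Y$. By \eqref{cayley}, $\varphi_p$ is supported in chart (i), and $\varphi_p(\iota(y,1))=\kappa_p(y)$.

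Since $N>1$, only the cosets $P(\Q)\iota(\gamma,1)$ with $\gamma\in U(\Q)$ contribute to $E_{R_\lambda}(\iota(g,g'))$. The term of $\gamma$ is
\[ \varphi(\iota(\gamma g,g'))=\delta(\iota(g',g'))\,\varphi(\iota(g'^{-1}\gamma g,1))=\kappa(g'^{-1}\gamma g). \]
These are all the terms of $\cK(g,g')$, because $\kappa(g'^{-1}\gamma g)\neq0$ forces $\nu(\gamma)\in\Q_{>0}\cap\widehat\Z^\times=\{1\}$.
\end{proof}

\subsection{Arithmeticity of the Eisenstein series}
Let $\Her$ be the $K$-vector space of hermitian matrices of size $n$. The map $Y\mapsto b=-\alpha hY$ identifies $\Lie U$ with $\Her$, and we write $\bfn_b=\bfn(Y)$. At the finite places, the integral matrices in $\Her$ are given volume $1$. For $g\in G^{(2)}(\R)$, put $J'_\tau(g)=\partial'g\theta_-$ and
\[ z_\tau(g)=-\tau(\alpha h)J_\tau(g)J'_\tau(g)^{-1},\qquad\mathsf j(g)=\prod_{\tau\in\Phi}\det(g_\tau)^m\det\big(\tau(\alpha h)^{-1}J'_\tau(g)\big)^{-2m}. \]
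The squared length of $w\in W_\tau$ is the real part of the hermitian product of $\partial w$ and $\partial'w$. As $gW_\tau^-$ is negative, $z_\tau(g)$ lies in the hermitian upper half space. From $J_\tau(\bfn(Y)g)=J_\tau(g)+YJ'_\tau(g)$ we get
\begin{equation}\label{tube}
\varphi_\infty(\bfn_bg)=\mathsf j(g)\prod_{\tau\in\Phi}\det(z_\tau(g)+b_\tau)^{-2m}.
\end{equation}

A holomorphic automorphic form $F$ on $G^{(2)}$ with the same weight as $\varphi_\infty$ has Fourier expansions
\[ F(g\bfm)=\mathsf j(g)\sum_{\beta\in\Her}a_F(\beta,\bfm)\exp\Big(2\pi i\sum_\tau\tr\beta_\tau z_\tau(g)\Big)\qquad(\bfm\in M(\A_f)). \]
For $t\in\widehat\Z^\times$, let $\bfm_t\in M(\A_f)$ act by $1$ on $\ker\partial$ and by $t$ on $\ker\partial'$. We use the $q$-expansion principle (\cite{Har86}, \cite{Lan12}; see also \cite[\S4]{Eis12}) in the following form.
\begin{equation}\label{qexp}
\parbox{0.8\textwidth}{If $F$ is right invariant under all the $\bfm_t$, and all the coefficients $a_F(\beta,\bfm)$ lie in $(2\pi i)^{emn}L'$, then $F$ is arithmetic.}
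\end{equation}

\begin{rem}
Here is the translation from the usual statement, which concerns the Hodge line bundle $\underline\omega$ of the universal abelian scheme, of dimension $2en$. The cusps indexed by $M(\A_f)$ meet every connected component. At each of them, Mumford's degenerating abelian variety is a quotient of a torus with cocharacters in $\ker\partial'$. It is defined over a ring of $q$-series with rational coefficients, and Galois acts on its level structure through the $\bfm_t$. So an invariant section of $\underline\omega^m$ is rational if its expansions in the generator $(\bigwedge dt_k/t_k)^m$ are rational.

In our notation, the section of $\underline\omega^m$ attached to $F$ is $(2\pi i\|\nu\|)^{emn}F$; see \eqref{tate}. The Lie algebra of the abelian variety at $g$ is $\bigoplus_\tau\big(W_\tau/gW_\tau^-\oplus(gW_\tau^-)^\vee\big)$. In the frame given by $g$, the map to it from $\ker\partial'\otimes_\Q\C$ has determinant $\prod_\tau\det(J'_\tau)^2/(\nu^n\det g_\tau)$, up to $L'^\times$. Each $dt_k/t_k$ is $2\pi i$ times a rational linear form on $\ker\partial'$. Hence the generator is the function $(2\pi i)^{2emn}\nu^{emn}\mathsf j$, up to $L'^\times$. This accounts for the factor $(2\pi i)^{emn}$.
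\end{rem}

We need one local fact about Siegel series. It is contained in \cite[\S13]{Shi97}, and Siegel's interpretation by densities proves it quickly.

\begin{lemma}\label{siegel}
Let $v\nmid N$ be a place of $K$, and let $\beta\in\Her(K_v)$ be invertible. Then
\[ I_v(\beta)=\int_{\Her(K_v)}[\cL_v+b\cL_v:\cL_v]^{-m}\,\bfe_v(-\tr\beta b)\,db \]
is rational. If $\beta$ is unimodular, then $I_v(\beta)=d_v^{-1}$.
\end{lemma}

\begin{proof}
For $y=(y_k,y'_k)_{k\le m}\in\cL_v^{2m}$, put $\Gr(y)=\sum_k(y_ky_k'^*+y'_ky_k^*)$. This is the Gram matrix of $n$ vectors in a split unimodular hermitian lattice of rank $2m$. Integrating first over the $y_k$, we find
\[ \int_{\cL_v^{2m}}\bfe_v(\tr b\Gr(y))\,dy=\vol\{y'\in\cL_v:by'\in\cL_v\}^m=[\cL_v+b\cL_v:\cL_v]^{-m}. \]
So $I_v(\beta)$ is the limit of the rational numbers $q_v^{ln^2}\vol\{y:\Gr(y)\equiv\beta\bmod p^l\}$, where $v\mid p$. The map $\Gr$ is a submersion along its compact fibre over $\beta$, so this sequence is eventually constant. If $\beta$ is unimodular, the same holds modulo $p$, and by Hensel's lemma the sequence is constant from $l=1$ on. By Witt's theorem, the solutions modulo $p$ form a quotient $U_{2m}/U_{2m-n}$ of finite unitary groups (general linear groups if $v$ splits). Since $|U_k|=q_v^{k^2}\prod_{j=1}^k(1-\varepsilon(v)^jq_v^{-j})$, we obtain $I_v(\beta)=\prod_{j=2m-n+1}^{2m}(1-\varepsilon(v)^jq_v^{-j})=d_v^{-1}$.
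\end{proof}

\begin{prop}\label{scalar}
The holomorphic form $\Theta^{-1}d^SE_1$ is arithmetic.
\end{prop}

\begin{proof}
Each $\varphi_p$ is right invariant under the $\bfm_t$. For $p\mid N$ it is supported in chart (ii). By \eqref{tube},
\[ E_1(g\bfm)=\mathsf j(g)\sum_{b\in\Her}\varphi_f(\bfn_b\bfm)\prod_\tau\det(z_\tau(g)+b_\tau)^{-2m}. \]
The gamma integral of the cone of positive hermitian matrices reads
\[ \det(z)^{-2m}=C\int_{\beta>0}\det(\beta)^{2m-n}\exp(2\pi i\tr\beta z)\,d\beta,\qquad C\in\frac{(2\pi i)^{2mn}}{(2\pi)^{n(n-1)/2}}\,\Q^\times, \]
where $d\beta$ is Lebesgue measure in the real and imaginary parts of the entries. By Poisson summation, $a_{E_1}(\beta,\bfm)$ vanishes unless $\beta$ is totally positive, and then it is a rational multiple of
\[ \frac{C^e}{D_K^{n/2}|D_L|^{n(n-1)/4}}\int_{\Her(\A_{K,f})}\varphi_f(\bfn_b\bfm)\,\bfe(-\tr\beta b)\,db. \]
The denominator is, up to a power of $2$, the covolume of the lattice $\cO_K^n\oplus\cO_L^{n(n-1)/2}$ of integral hermitian matrices. It lies in $i^{en(n-1)/2}L'$, so the fraction lies in $(2\pi i)^{emn}\Theta L'$.

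It remains to see that the integral lies in $(d^S)^{-1}\Q$. Moving $\bfm$ to the left multiplies it by a rational number and replaces $\beta$ by another invertible element of $\Her(\A_{K,f})$. So we may take $\bfm=1$. The factor at $p\mid N$ is then the integral of a character over a lattice, which is rational. The factor at $v\nmid N$ is $I_v(\beta)$, and $\beta$ is unimodular at almost all $v$. We conclude by Lemma~\ref{siegel} and \eqref{qexp}.
\end{proof}

\begin{prop}\label{allR}
For every polynomial $R$ with rational coefficients, $\Theta^{-1}d^SE_R$ is an arithmetic element of $\cN(G^{(2)},x^{(2)})$.
\end{prop}

\begin{proof}
Identify $Z\in\prod_\tau\End(V_\tau)$ with the element of $\Lie G^{(2)}_\C$ which kills $W_\tau^+$ and sends $\theta_-v$ to $\theta_+Z_\tau v$. This is an $L'$-rational parametrization of an abelian subalgebra. We have $J_\tau(g\exp Z)=J_\tau(g)(1+u_\tau(g)Z_\tau)$, whence
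\[ \varphi_\infty(g\exp(-Z))=\varphi_\infty(g)\prod_\tau\det(1-u_\tau(g)Z_\tau)^{-2m}. \]
Cauchy's identity gives
\[ \det(1-uZ)^{-2m}=\sum_\varrho s_\varrho(1^{2m})\sum_{k,l}\varrho(u)_{kl}\,\varrho(Z)_{lk}. \]
Here $\varrho$ runs through the irreducible polynomial representations of $\GL_n$, written in rational bases, and $s_\varrho$ is the Schur polynomial. The integers $s_\varrho(1^{2m})$ are positive because $2m\ge n$. The entries $\varrho_{kl}$ form a basis of the polynomials on $n\times n$ matrices with rational coefficients. So $R(u)$ is a finite rational combination of Taylor coefficients in $Z$ of $\prod_\tau\det(1-u_\tau Z_\tau)^{-2m}$.

This means that $R(u)\varphi_\infty=\mathcal D\varphi_\infty$ for some $\mathcal D$ in the enveloping algebra of $\Lie G^{(2)}_{L'}$. Then $E_R=\mathcal DE_1$, and we apply Proposition~\ref{scalar} and Lemma~\ref{lie}.
\end{proof}

\subsection{The main theorem}\label{ssec:main}

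\begin{proof}[Proof of Theorem 2]
By Proposition~\ref{spectral}, the function
\[ \cK^*=c_1^{-1}\Theta^{-1}d^S\,\cK=\sum_k\Theta^{-1}L(f_k)\,f_k\otimes f'_k \]
belongs to $\cN(G,x)\otimes_\C\cN(G,\overline x)$. We claim that it is arithmetic. Let $\sigma\in\Gamma$. By Propositions~\ref{pullback} and~\ref{allR} and Lemma~\ref{lie}, the difference $(\cK^*)^\sigma-\cK^*$ vanishes on $G^\sharp(\A)$. It has the same level and weight as $\cK^*$, so it vanishes on
\[ \mathcal Y=G(\Q)^2\cdot G^\sharp(\A)\cdot(\cU\,\R_{>0})^2. \]
This set is stable under $G(\R)^2$, so it corresponds to a union of connected components of the Shimura variety of $G\times G$ of level $\cU^2$. That union is the image of the Shimura variety of $G^\sharp$, and is therefore stable under $\Gamma$. Since $\kappa$ is supported on $U(\A)\,\cU\,\R_{>0}$, the function $\cK^*$ vanishes outside $\mathcal Y$, and hence so does $(\cK^*)^\sigma$. This proves the claim.

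The numbers $L(f_k)$ are nonzero. So $\cH$ and $\cH'$ are the smallest subspaces whose tensor product contains $\cK^*$, and they are stable under $\Gamma$. The tensor $\cK^*\in\cH\otimes\cH'$ is nondegenerate and fixed by $\Gamma$. Its inverse is therefore a bilinear form $\mathcal B$ on $\cH\times\cH'$ with $\mathcal B(f^\sigma,f'^\sigma)=\sigma\mathcal B(f,f')$. It is given by $\mathcal B(f_k,f'_l)=\Theta L(f_k)^{-1}\delta_{kl}$, so
\[ \mathcal B(f,f')=\Theta\cdot(f,f')/L(f) \]
for every eigenform $f$. Finally, $f^\sigma$ is again an eigenform, because $\Gamma$ commutes with $G(\A_f)$.
\end{proof}

\begin{thm}\label{main}
Let $\pi$ be an essentially tempered cuspidal representation of $G$, cohomological of weight $\mu$, which contributes to antiholomorphic cohomology. Put $\xi=\xi(\mu)$. Let $\psi$ be an algebraic Hecke character of $L$ with infinity type $(m_\tau)$, and let $m$ be an integer with
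\[ n<m\le\min\{a_{\tau,r_\tau}+s_\tau+m_\tau-m_{\overline\tau},\ -a_{\tau,r_\tau+1}+r_\tau+m_{\overline\tau}-m_\tau\}_{\tau\in\Phi}. \]
Then, for $S$ sufficiently large, the number
\[ \Lambda(\pi,\psi)=\frac{L^S(m-\frac{n-1}2,\pi\otimes\psi,\St)}{(2\pi i)^{e(mn-n(n-1)/2)-\xi}\,P(\psi)\,Q^{\hol}(\pi)} \]
is nonzero, and $\sigma\Lambda(\pi,\psi)=\Lambda(\pi^\sigma,\psi^\sigma)$ for all $\sigma\in\Gamma$. In particular, $\Lambda(\pi,\psi)\in E(\pi)E(\psi)$.
\end{thm}

\begin{proof}
Put
\[ f=f_\pi/s_\psi,\qquad f'=(2\pi i\|\nu\|)^{-\xi}\,\overline{f_\pi}/s'_\psi. \]
The form $f$ is holomorphic. The entries $\lambda_{\tau,k}$ of its weight are those of \eqref{weight} minus $m_\tau-m_{\overline\tau}$, so the upper bound on $m$ is exactly \eqref{ineq}. For $S$ large we can choose $N$, divisible by precisely the primes in $S$, such that $\cU$ fixes $f$. Then $f\in\cH$. The form $f'$ is a constant multiple of $\overline f\|\nu\|^{\xi(\lambda)}$, so it lies in $\cH'$.

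Let $\sigma\in\Gamma$. The form $f^\sigma=f_\pi^\sigma/s_{\psi^\sigma}$ has the Hecke eigenvalues of $(\pi^\sigma\otimes\psi^\sigma)^\vee$. Passing to the contragredient does not change the $L$-factors, so
\[ L(f^\sigma)=L^S\Big(m-\frac{n-1}2,\pi^\sigma\otimes\psi^\sigma,\St\Big). \]
Since $E(\pi)$ is a CM field, $c\sigma c$ and $\sigma$ agree on it. By \eqref{tate}, \eqref{conj} and \eqref{cm}, we get $f'^\sigma=(2\pi i\|\nu\|)^{-\xi}\,\overline{f_\pi^\sigma}/s'_{\psi^\sigma}$. Therefore
\[ (f^\sigma,f'^\sigma)=(2\pi i)^{-\xi}P(\psi^\sigma)Q^{\hol}(\pi^\sigma). \]
Thus $\Lambda(\pi^\sigma,\psi^\sigma)^{-1}=\Theta\cdot(f^\sigma,f'^\sigma)/L(f^\sigma)$, and the result is Theorem 2.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If the representation of highest weight $\mu$ descends to $\Q$, then $a_{\tau,k}=-a_{\tau,n+1-k}$. So $\xi=2a_0$, and the bound on $m$ is that of Theorem~\ref{main}. The power of $D_K^{1/2}$ lies in $L'^\times$. So does the extra factor $\delta([\varepsilon_L])^{\lfloor n/2\rfloor}$ displayed in \cite[Theorem 4.5.1]{Gue16}, which comes from an Artin motive split by $L'$.

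The two sides of Theorem 1 are tuples indexed by the complex embeddings $\rho$ of the coefficients. Each component is formed from the corresponding conjugates of $\pi$ and $\psi$. As in \cite[\S\S2--3]{GL16}, these are taken on the same conjugate Shimura datum, which is again attached to a hermitian space. A tuple $(z_\rho)\in E\otimes\C$ lies in $(E\otimes L')^\times$ if and only if its entries are nonzero and $\sigma(z_\rho)=z_{\sigma\rho}$ for all $\sigma\in\Gamma$. For the quotient of the two sides, this is Theorem~\ref{main}, applied to each $\Gamma$-orbit of embeddings.
\end{proof}

\end{document}
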